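\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newenvironment{rmk}{\begin{remark} \rm }{\hfill $\Box$ \end{remark}}
\newenvironment{prf}{\noindent {\it Proof:} \ }{\hfill $\Box$ \medskip}

\newcommand\p{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\ld}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\bK{\mathbb{K}}
\newcommand\bI{\mathbb{I}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
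\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand{\bt}{\mathbf{t}}

\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\title[Regular symmetries of KP-mKP]{Mixed vertex operators and the classification of regular symmetries of the KP-mKP hierarchy and its reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all symmetries of the KP-mKP hierarchy that depend holomorphically on the solution, with no assumption of locality or finite order. They are given by the continuous endomorphisms of $\C((z^{-1}))^2$ modulo scalars. Besides the known additional symmetries, they include flows generated by vertex operators in both series of times, for which we obtain an Adler-Shiota-van Moerbeke formula. Only the block diagonal symmetries act linearly on the two tau functions, whereas every biholomorphic transformation of the tau functions that commutes with rescaling is linear. For the $(n,m)$-reductions we prove that the holomorphic symmetries are exactly the loop algebra of $\fsl_{n+m}$ and the Virasoro flows of index at least $-1$.
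\end{abstract}
\maketitle

\section{Introduction}

Besides its commuting flows, the Kadomtsev-Petviashvili (KP) hierarchy \cite{Sato} has a large Lie algebra of time-dependent symmetries. They act on the Baker-Akhiezer function through the Orlov-Schulman operators \cite{OS} and on the tau function through vertex operators, and the Adler-Shiota-van Moerbeke (ASvM) formula \cite{ASvM} translates one action into the other. A hierarchy with several series of times also has \emph{mixed} vertex operators, which involve two different series. ASvM formulae for them were found by van de Leur \cite{vdL} for the multi-component KP hierarchy, by Adler and van Moerbeke \cite{AvM} for the two-Toda lattice, and lately by Guan, Wang, Zhang and Cheng \cite{GWZC} for the modified Toda hierarchy. In these cases the mixed operators act linearly on an infinite lattice of tau functions.

The KP-mKP hierarchy of Geng, Hu and Wu \cite{GHW1} has two series of times $\bt_1,\bt_2$, but only two tau functions $\tau_1,\tau_2$. Feng, Geng and Wu \cite{FGW} constructed for it a $w_\infty\times w_\infty$-algebra of additional symmetries, and their main result represents this algebra by linear operators on $\tau_1$ and $\tau_2$. They asked whether their ASvM formula extends to mixed vertex operators (Remark~5.4 in \cite{FGW}), and they proposed to study the Virasoro symmetries of the $(n,m)$-reductions.

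In this paper we answer their question, construct these Virasoro symmetries, and show in each case where the list of symmetries ends. We call a symmetry \emph{regular} if it depends holomorphically on the parameters in every holomorphic family of formal power series solutions, where the tau functions are allowed to vanish at the origin (Definition~\ref{def-sym}). Nothing else is assumed about its form. Our main result, Theorem~\ref{thm-main}, is the identification
\begin{equation}\label{main1}
\{\text{regular symmetries}\}\cong \mathrm{End}_{\rm cont}\big(\C((z^{-1}))^2\big)\big/\,\C .
\end{equation}
The symmetries of \cite{FGW} lie in the two diagonal blocks. The off-diagonal blocks are generated by mixed vertex operators, and they satisfy an ASvM formula written in terms of $\tau_1,\tau_2$ alone (Theorem~\ref{thm-asvm}). A regular symmetry acts linearly on $(\tau_1,\tau_2)$ if and only if it is block diagonal (Theorem~\ref{thm-lin}), so the linear representation of \cite{FGW} cannot be extended to the mixed flows. We also prove that every biholomorphic transformation of the set of solutions that commutes with rescaling is linear (Theorem~\ref{thm-aut}).

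For the $(n,m)$-reduction with $n,m\ge1$ we obtain, in Theorem~\ref{thm-red},
\begin{equation}\label{main2}
\{\text{regular symmetries}\}\cong \fsl_{n+m}\big(\C((\ld^{-1}))\big)\rtimes\C[\ld]\p_\ld .
\end{equation}
Here a symmetry is assumed to be defined on the reduced solutions only, so \eqref{main2} is not a corollary of \eqref{main1}.

Let us describe the relation to earlier work. The embedding of the KP hierarchy with ``ghost'' flows into the two-component KP hierarchy goes back to Aratyn, Nissimov and Pacheva \cite{ANP}. We need such an embedding for degenerate solutions and in families, and prove it as a preparatory step. Once it is available, the mixed ASvM formula follows the pattern of \cite{vdL,AvM}. Loop algebra and Virasoro symmetries of reduced multi-component and constrained KP hierarchies were constructed in \cite{KvdL,vdL2,AGNP}. These papers produce symmetries, and our main contribution is the proof that no other regular symmetries exist. The closest classification results that we know concern algebraic automorphisms of whole infinite Grassmannians; they are due to Plaza Mart\'{\i}n \cite{PM} and to Ignatev and Penkov \cite{IP}. As in \cite{IP}, we use an exhaustion by finite Grassmannians to prove \eqref{main1}. Our vector fields, however, are given only on an open subset, and their algebraicity and continuity are part of the conclusion. The proof of \eqref{main2} adapts an idea of Hwang and Mok \cite{HM}, namely to control vector fields through the tangent directions of lines (cf.\ \cite{HR} for Hecke curves).

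Section 2 fixes the notation, and Section 3 prolongs a pair of tau functions to a point of the Sato Grassmannian. The mixed ASvM formula is derived in Section 4, and \eqref{main1} is proved in Section 5. Section 6 deals with linearity and Section 7 with the reductions. We close with a few remarks.

\section{The KP-mKP hierarchy and the Sato Grassmannian}

\subsection{Solutions and symmetries}
For $\nu\in\{1,2\}$ let $\bt_\nu=(t_{\nu,1},t_{\nu,2},\dots)$, $\p_\nu=\p/\p t_{\nu,1}$, and
\[
\xi(\bt_\nu;z)=\sum_{k\ge1}t_{\nu,k}z^k,\qquad
G_\nu(z)=\exp\Big(-\sum_{k\ge1}\frac{z^{-k}}{k}\frac{\p}{\p t_{\nu,k}}\Big).
\]
Thus $G_\nu(z)$ is the shift $\bt_\nu\mapsto\bt_\nu-[z^{-1}]$. We write $\res_z$ for the coefficient of $z^{-1}$, and $\cB=\C[[\bt_1,\bt_2]]$ for the ring of formal power series, with the topology of coefficientwise convergence. We take the KP-mKP hierarchy in its bilinear form \cite{GHW1}:
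\begin{align}
&\res_z\, z^{-1}e^{\xi(\bt_1-\bt_1';z)}\tau_1(\bt_1-[z^{-1}],\bt_2)\,\tau_2(\bt_1'+[z^{-1}],\bt_2')\nn\\
=\,&\res_z\, z^{-1}e^{\xi(\bt_2-\bt_2';z)}\tau_2(\bt_1,\bt_2-[z^{-1}])\,\tau_1(\bt_1',\bt_2'+[z^{-1}]).\label{ble}
\end{align}
Let $\cS$ be the set of solutions $\tau=(\tau_1,\tau_2)\in\cB^2$ in which neither series is zero. A solution determines $e^\beta=\tau_2/\tau_1$ and the (adjoint) Baker-Akhiezer functions
\begin{equation}\label{wave}
w_\nu(z)=\frac{G_\nu(z)\tau_\nu}{\tau_1}\,e^{\xi(\bt_\nu;z)},\qquad
w_\nu^\dag(z)=\frac{G_\nu(z)^{-1}\tau_{3-\nu}}{\tau_2}\,e^{-\xi(\bt_\nu;z)}.
\end{equation}
We also use the subsets $\cS^0\subset\cS'\subset\cS$ defined by
\begin{align*}
\cS^0&=\{\tau\in\cS\mid \tau_1(0)\tau_2(0)\ne0\},\\
\cS'&=\{\tau\in\cS\mid (\tau_\nu(0),\p_1\tau_\nu(0))\ne(0,0)\ \text{ for }\nu=1,2\}.
\end{align*}

A family of series or sequences, depending on a parameter $s$ in a disc, is called \emph{holomorphic} if each coefficient is holomorphic in $s$.

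\begin{dfn}\label{def-sym}
A symmetry on $\cS$ is a rule $D$ that assigns to each $\tau\in\cS$ a solution $D\tau\in\cB^2$ of the linearization of \eqref{ble} at $\tau$, given modulo $\C\tau$, such that $D(c\tau)=cD\tau$ for $c\in\C^*$. It is regular if, for every holomorphic family $\tau(s)$ in $\cS$, the classes $D\tau(s)$ are represented locally in $s$ by a holomorphic family. Regular symmetries on $\cS'$ and $\cS^0$ are defined in the same way.
\end{dfn}

We work modulo $\C\tau$ because a common rescaling of $\tau_1,\tau_2$ does not change \eqref{wave}. By Hartogs' theorem on separate holomorphy, a function that is holomorphic along one-parameter families is holomorphic along families with finitely many parameters. This will be used without further mention.

\subsection{Two-component fermions}
The material here is standard; see \cite{Sato,KvdL,AMP}. Let $V=V_1\oplus V_2$ with $V_\nu=\C((z^{-1}))$, carrying the $z^{-1}$-adic topology. Put $\bI=\{1,2\}\times\Z$, and let $v_i=z^{-k-1}\in V_\nu$ for $i=(\nu,k)$. We call $\nu$ the \emph{colour} of $i$.

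A \emph{diagram} is a subset $S\subset\bI$ that differs from $K=\{(\nu,k)\mid k<0\}$ in finitely many elements. Its \emph{charge} is $(n_1,n_2)$, where $n_\nu$ is the number of added minus the number of removed elements of colour $\nu$. We write $S+i$ and $S-i$ for adding and removing one element. Let $e_S$ be the semi-infinite wedge product of the $v_i$ with $i\in S$. The wedging and contracting operators $\psi_i,\psi_i^*$ act on formal sums $\om=\sum_Sp_S(\om)e_S$, and we set
\[
\psi_\nu(z)=\sum_k\psi_{(\nu,k)}z^k,\qquad \psi^*_\nu(z)=\sum_k\psi^*_{(\nu,k)}z^{-k-1}.
\]
The boson-fermion correspondence identifies the sums of charge $(n_1,n_2)$ with $\cB\,|n_1,n_2\ra$. Up to sign it sends $e_S$ to a product of Schur polynomials in $\bt_1$ and $\bt_2$. With $\ve_1=1$ and $\ve_2=-1$, one has
\begin{equation}\label{bf}
\begin{aligned}
\psi_\nu(z)f|n_1,n_2\ra&=\ve_\nu^{n_1}z^{n_\nu}e^{\xi(\bt_\nu;z)}G_\nu(z)f\,|n_1+\delta_{\nu1},n_2+\delta_{\nu2}\ra,\\
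\psi^*_\nu(z)f|n_1,n_2\ra&=\ve_\nu^{n_1}z^{-n_\nu}e^{-\xi(\bt_\nu;z)}G_\nu(z)^{-1}f\,|n_1-\delta_{\nu1},n_2-\delta_{\nu2}\ra .
\end{aligned}
\end{equation}

Let $\cF=\prod_{l\in\Z}\cF_l$, with $\cF_l=\cB\,|l-1,2-l\ra$, be the space of total charge one. We write its elements as $\om=\sum_l\tau_l\,|l-1,2-l\ra$. Putting
\[
o_\nu=(\nu,0),\qquad S_1=K+o_2,\qquad S_2=K+o_1,
\]
we have $p_{S_\nu}(\om)=\pm\tau_\nu(0)$. Let $\cC\subset\cF$ be the cone defined by the Pl\"ucker relations
\begin{equation}\label{plu}
\sum_{i\in\bI}\psi_i\om\otimes\psi_i^*\om=0 .
\end{equation}
By \eqref{bf}, the component of \eqref{plu} of charge $(1,1)\otimes(0,0)$ is exactly \eqref{ble}. We use the following three facts. The first two hold with coefficients in any commutative $\C$-algebra.

\smallskip
(G1) For $N\ge2$, let $\bI_N=\{(\nu,k)\mid -N\le k<N\}$. Let $\cF^N\cong\Lambda^{2N+1}\C^{4N}$ be spanned by the $e_S\in\cF$ for which $S$ agrees with $K$ outside $\bI_N$, and let $\pi_N:\cF\to\cF^N$ be the projection. A vector $\om$ satisfies \eqref{plu}, or a given charge component of it, if and only if all $\pi_N\om$ do. The set $\cC\cap\cF^N$ is the cone over the Grassmannian $\Gr_N=\Gr(2N+1,4N)$.

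\smallskip
(G2) The points of $\cC$ at which $p_S$ is invertible are the invertible multiples of
\[
\om_S(Z)=\exp\Big(\sum_{i\notin S,\ j\in S}Z_{ij}\psi_i\psi_j^*\Big)e_S ,
\]
where the matrix $Z$ is arbitrary. The coordinates of $\om_S(Z)$ are, up to sign, the finite minors of $Z$.

\smallskip
(G3) Let $\fg$ be the algebra of continuous endomorphisms of $V$. In matrix terms, $(A_{ij})\in\fg$ means that for each diagram $S$ only finitely many $A_{ij}$ with $i\in S$, $j\notin S$ are nonzero. For $A\in\fg$ the operator $\hat A=\sum A_{ij}:\!\psi_i\psi_j^*\!:$, normally ordered with respect to $e_K$, is continuous on $\cF$, and $[\hat A,\hat B]-\widehat{[A,B]}$ is a constant. The line through $\om=\om_S(Z)$ corresponds to the subspace $W\subset V$ spanned by the vectors $v_j+\sum_iZ_{ij}v_i$. Tangent vectors to $\cC$ at $\om$, modulo $\C\om$, correspond to linear maps $W\to V/W$. The vector $\hat A\om$ is tangent, and it corresponds to the map induced by $A$. In the coordinates $Z$ it reads
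\begin{equation}\label{ric}
\dot Z_{ij}=A_{ij}+\sum_{i'}A_{ii'}Z_{i'j}-\sum_{j'}Z_{ij'}A_{j'j}-\sum_{j',i'}Z_{ij'}A_{j'i'}Z_{i'j},
\end{equation}
where $i,i'\notin S$ and $j,j'\in S$. Every tangent vector at $\om$ arises in this way, since any matrix $\dot Z$, extended by zeros, belongs to $\fg$.

\section{Prolongation of the two tau functions}

We show that the single component \eqref{ble} carries all the information in \eqref{plu}, also in families and to first order.

\begin{prp}\label{thm-pro}
Let $\cO$ be a commutative local $\C$-algebra with residue field $\C$. Let $\tau_1,\tau_2$ be series with coefficients in $\cO$ that satisfy \eqref{ble} and are both nonzero modulo the maximal ideal. Then there is a unique solution $\om$ of \eqref{plu} over $\cO$ whose components in $\cF_1$ and $\cF_2$ are $\tau_1$ and $\tau_2$.
\end{prp}
\begin{prf}
Put $y=\tau_1|0,1\ra+\tau_2|1,0\ra$ and $y_S=p_S(y)$. By (G1) it suffices to treat $\pi_Ny$ for all large $N$, because uniqueness makes the resulting vectors compatible. So we assume that $y\in\cF^N\otimes\cO$, and that all indices lie in $\bI_N$.

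The connected group $GL_{2N}(\C)\times GL_{2N}(\C)$ preserves each charge component of \eqref{plu}, and it acts irreducibly on $\cF_1\cap\cF^N$ and on $\cF_2\cap\cF^N$. After applying a generic element we may assume that $y_{S_1}$ and $y_{S_2}$ are invertible.

For a diagram $J$ of charge $(0,0)$, set
\[
f_J=\sum_ip_J(\psi_i^*y)\,v_i=\sum_{i\notin J}\pm\, y_{J+i}\,v_i .
\]
Equation \eqref{ble} says that $p_I(f_J\wedge y)=0$ for all such $J$ and all $I$ of charge $(1,1)$. Put $f=f_K$, and $f^k=f_{K-k+o_\nu}$ for $k\in K$ of colour $\nu$. The coordinates of $f$ indexed by $K$ vanish, and those indexed by $o_1$ and $o_2$ are invertible. Among the coordinates of $f^k$ indexed by $K$, the $k$-th is invertible and the others vanish. Hence $f\wedge\bigwedge_kf^k$ has an invertible $S_1$-coordinate. Let $\om$ be its multiple with $p_{S_1}(\om)=y_{S_1}$.

Let $\rho=\sum\rho_Se_S$ be $y$ minus the components of $\om$ in $\cF_1$ and $\cF_2$. We must show that $\rho=0$. We know that $\rho_{S_1}=0$, and that $p_I(h\wedge\rho)=0$ whenever $h=\sum h_iv_i$ is one of $f,f^k$ and $I$ has charge $(1,1)$. For $S$ of charge $(0,1)$ or $(1,0)$, let $\nu(S)$ be the colour in which the charge is zero. Taking $I=S+i$ gives
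\begin{equation}\label{rec}
h_i\,\rho_S=\sum_{j\in S}\pm\, h_j\,\rho_{S+i-j}\qquad\text{for $i\notin S$ of colour $\nu(S)$.}
\end{equation}
We argue by induction on $d=|K\setminus S|$.

If $d=0$, then $S=K+j$. For $j$ of colour $1$, equation \eqref{rec} with $h=f$ and $i=o_2$ shows that $\rho_S$ is a multiple of $\rho_{S_1}=0$. In particular $\rho_{S_2}=0$. For $j$ of colour $2$, the choice $h=f$, $i=o_1$ shows that $\rho_S$ is a multiple of $\rho_{S_2}$. For $d>0$ there are two cases.

(i) Some $k\in K\setminus S$ has colour $\nu(S)$. Take $h=f^k$ and $i=k$. Only $j\in S\setminus K$ contribute to \eqref{rec}, and these terms vanish by induction.

(ii) All elements of $K\setminus S$ have the other colour $\mu$. Then $S$ agrees with $K$ in colour $\nu(S)$, and we take $h=f$ and $i=o_{\nu(S)}$. Only $j\in S\setminus K$ contribute, and they have colour $\mu$. The diagrams $S'=S+i-j$ satisfy $\nu(S')=\mu$ and $K\setminus S'=K\setminus S$, so $\rho_{S'}=0$ by case (i).

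This proves existence. If $\tilde\om$ is another prolongation, then $p_J(\psi_i^*\tilde\om)=p_J(\psi_i^*y)$ for $J$ of charge $(0,0)$, so \eqref{plu} gives $f\wedge\tilde\om=f^k\wedge\tilde\om=0$. These $2N+1$ vectors are part of a basis of $\cO^{4N}$. Hence $\tilde\om$ is a multiple of $\om$, and the $S_1$-coordinates show that $\tilde\om=\om$.
\end{prf}

From now on we identify a solution $\tau\in\cS$ with its prolongation $\om$.

\begin{cor}\label{thm-id}
The following statements hold.
\begin{itemize}
\item[(i)] We have $\cS=\{\om\in\cC\mid\tau_1\ne0,\ \tau_2\ne0\}$. Solutions of the linearized equation \eqref{ble} correspond bijectively to tangent vectors of $\cC$. Both identifications preserve holomorphic families.
\item[(ii)] For all $l\in\Z$, one has $\tau_{l+1}\tau_{l-1}=\tau_l\,\p_1\p_2\tau_l-\p_1\tau_l\,\p_2\tau_l$.
\item[(iii)] We have $\cC\setminus\cS=\cC\cap(\cF_{\le1}\cup\cF_{\ge2})$, where $\cF_{\le1}=\prod_{l\le1}\cF_l$ and $\cF_{\ge2}=\prod_{l\ge2}\cF_l$.
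\item[(iv)] Every nonzero point of $\cC$ is the value $\om(0)$ of a holomorphic family with $\om(s)\in\cS^0$ for $s\neq0$.
\end{itemize}
\end{cor}
\begin{prf}
For (i), apply the proposition to $\C$, to the ring $\C\{s\}$ of holomorphic germs, and to the rings obtained from these by adjoining $\epsilon$ with $\epsilon^2=0$.

By \eqref{bf}, the component of \eqref{plu} of charge $(l,2-l)\otimes(l-2,2-l)$ is
\begin{align*}
&\res_z\,e^{\xi(\bt_1-\bt_1';z)}\tau_l(\bt_1-[z^{-1}],\bt_2)\tau_l(\bt_1'+[z^{-1}],\bt_2')\\
&+\res_z\,z^{-2}e^{\xi(\bt_2-\bt_2';z)}\tau_{l+1}(\bt_1,\bt_2-[z^{-1}])\tau_{l-1}(\bt_1',\bt_2'+[z^{-1}])=0.
\end{align*}
Applying $\p_2$ and then setting $\bt_\nu'=\bt_\nu$ yields (ii).

A finite-dimensional subspace $W\subset V_1\oplus V_2$ has a basis made of vectors $x_a\in V_1$, $y_b\in V_2$ and $x_c+y_c$, where all the $x$'s and $y$'s are linearly independent. Expanding the wedge product shows that $\{l\mid\tau_l\ne0\}$ is an interval for every nonzero $\pi_N\om$, and hence for $\om$. This gives (iii).

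In a chart (G2), the function $p_{S_1}p_{S_2}$ is a nonzero polynomial in $Z$. A generic line through the given point provides the family in (iv).
\end{prf}

Consequently, every $A\in\fg$ defines a regular symmetry $D_A$ on $\cS$, namely $D_A\om=\hat A\om$. Scalar matrices act trivially, and as vector fields these symmetries satisfy $[D_A,D_B]=-D_{[A,B]}$.

\section{The ASvM formula with mixed vertex operators}

For $\nu,\mu\in\{1,2\}$, consider the generating series of symmetries
\[
D_{\nu\mu}\,\om=\ :\!\psi_\nu(\zeta)\psi_\mu^*(\gm)\!:\om
\]
and the vertex operators
\[
X_{\nu\mu}(\gm,\zeta)=e^{\xi(\bt_\nu;\zeta)-\xi(\bt_\mu;\gm)}G_\nu(\zeta)G_\mu(\gm)^{-1}.
\]
The coefficient $\res_\gm\,\gm^l\p_\zeta^mD_{\nu\mu}|_{\zeta=\gm}$ is $D_A$ for the operator $A=(-\p_z)^mz^l:V_\mu\to V_\nu$, as one sees by applying $A$ to the vectors $v_i$. Thus the four series realize the algebra of $2\times2$ matrix differential operators in $z$. Let us also introduce
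\begin{equation}\label{Om}
\begin{aligned}
\Omega_{11}&=\frac{X_{11}(\gm,z)\tau_1}{(z-\gm)\tau_1},&\quad
\Omega_{12}&=\frac1\gm\Big(\frac{X_{12}(\gm,z)\tau_1}{\tau_2}-w_1(z)w_2^\dag(\gm)\Big),\\
\Omega_{21}&=-\frac{X_{21}(\gm,z)\tau_2}{\gm\,\tau_1},&\quad
\Omega_{22}&=-\frac{z\,X_{22}(\gm,z)\tau_1}{\gm(z-\gm)\tau_1},
\end{aligned}
\end{equation}
where $1/(z-\gm)$ is expanded in powers of $\gm/z$.

\begin{thm}[ASvM formula]\label{thm-asvm}
On the tau functions, the symmetries $D_{\nu\mu}$ act by
\begin{equation}\label{diag}
D_{\nu\nu}\tau_\ka=\frac{(\zeta/\gm)^{1-\delta_{\nu\ka}}X_{\nu\nu}(\gm,\zeta)-1}{\zeta-\gm}\,\tau_\ka
\end{equation}
and, for $\nu\ne\mu$, by
\begin{equation}\label{mix}
D_{\nu\mu}\tau_\mu=\frac{X_{\nu\mu}(\gm,\zeta)}{\gm}\,\tau_\nu,\qquad
D_{\nu\mu}\tau_\nu=-\frac{X_{\nu\mu}(\gm,\zeta)}{\gm^2\zeta}
\Big(\frac{\tau_\nu\,\p_1\p_2\tau_\nu-\p_1\tau_\nu\,\p_2\tau_\nu}{\tau_\mu}\Big).
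\end{equation}
The last quotient belongs to $\cB$ for every $\tau\in\cS$. Moreover, for all $\nu,\mu,\ka\in\{1,2\}$,
\begin{equation}\label{asvm}
D_{\nu\mu}w_\ka(z)=-\ve_\nu\, w_\nu(\zeta)\,\Omega_{\ka\mu},\qquad
D_{\nu\mu}\beta=\frac{\ve_\nu}{\gm}\,w_\nu(\zeta)\,w_\mu^\dag(\gm).
\end{equation}
\end{thm}
\begin{prf}
Formula \eqref{diag} follows from \eqref{bf} and from
\[
G_\nu(\zeta)e^{-\xi(\bt_\nu;\gm)}=(1-\gm/\zeta)^{-1}e^{-\xi(\bt_\nu;\gm)}G_\nu(\zeta).
\]
For the mixed series, \eqref{bf} gives
\[
D_{12}\tau_l=(-1)^l\gm^{l-3}\zeta^{l-2}X_{12}\tau_{l-1},\qquad
D_{21}\tau_l=(-1)^{l-1}\gm^{-l}\zeta^{1-l}X_{21}\tau_{l+1}.
\]
By Corollary~\ref{thm-id}(ii), the quotient in \eqref{mix} is $\tau_0$ for $\nu=1$ and $\tau_3$ for $\nu=2$. This proves \eqref{mix}.

For a product $B$ of fermions, let $\la B\ra$ and $[B]$ be the coefficients of $|0,1\ra$ and $|1,1\ra$ in $B\om$. Any four fermions satisfy
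\begin{equation}\label{wick}
\tau_1\la\theta_1\theta_2\theta_3\theta_4\ra=\la\theta_1\theta_2\ra\la\theta_3\theta_4\ra-\la\theta_1\theta_3\ra\la\theta_2\theta_4\ra+\la\theta_1\theta_4\ra\la\theta_2\theta_3\ra .
\end{equation}
Indeed, each Taylor coefficient of \eqref{wick} involves finitely many $p_S(\om)$. So we may replace $\om$ by $\pi_N\om$, which lies in the $GL_{4N}$-orbit of $|0,1\ra$, and then \eqref{wick} is the generalized Wick theorem \cite{AZ}.

Take $\theta_1=\psi_1^*(y)$, $\theta_2=\psi_\ka(z)$, $\theta_3=\psi_\nu(\zeta)$ and $\theta_4=\psi_\mu^*(\gm)$. The last term of \eqref{wick} vanishes for reasons of charge. By \eqref{bf} we have $\res_y\,e^{\xi(\bt_1;y)}\la\psi_1^*(y)B\ra=[B]$, and therefore
\[
\tau_1[\theta_2\theta_3\theta_4]-[\theta_2]\la\theta_3\theta_4\ra=-[\theta_3]\la\theta_2\theta_4\ra .
\]
Since $[\psi_\ka(z)]=\ve_\ka\tau_1w_\ka(z)$, the left hand side equals $\ve_\ka\tau_1^2D_{\nu\mu}w_\ka(z)$; the normal ordering constant cancels in it. We obtain the first equality of \eqref{asvm} with $\ve_\ka\la\psi_\ka(z)\psi_\mu^*(\gm)\ra/\tau_1$ in place of $\Omega_{\ka\mu}$. By \eqref{bf}, this expression agrees with \eqref{Om} when $(\ka,\mu)\ne(1,2)$.

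Now take $\ka=2$, multiply by $e^{-\xi(\bt_2;z)}$ and extract the coefficient of $z^0$. Then $w_2(z)$ becomes $e^\beta$ and $\Omega_{2\mu}$ becomes $-\gm^{-1}e^\beta w_\mu^\dag(\gm)$, which gives the second equality of \eqref{asvm}. Finally,
\[
\frac{\la\psi_1(\zeta)\psi_2^*(\gm)\ra}{\tau_1}=\frac{D_{12}\tau_1}{\tau_1}=\frac{D_{12}\tau_2}{\tau_2}-D_{12}\beta=\Omega_{12}\big|_{z=\zeta},
\]
which settles the remaining case.
\end{prf}

\begin{rmk}
The series \eqref{Om} are the squared eigenfunction potentials of Lemma~3.7 in \cite{FGW}, which states that
\[
\gm\,\p_1\Omega_{\ka1}=-w_\ka(z)\,e^{-\beta}\p_1\big(e^\beta w_1^\dag(\gm)\big),\qquad
\gm\,\p_2\Omega_{\ka2}=-w_2^\dag(\gm)\,\p_2w_\ka(z).
\]
For $\nu=\mu$, the formulae \eqref{asvm} and \eqref{diag} are Theorems~5.1 and~5.2 of \cite{FGW}. The cases $\nu\ne\mu$ answer the question in Remark~5.4 there.
\end{rmk}

\begin{rmk}
The mixed flows reach directions that the diagonal flows miss. Every block diagonal $D_A$ preserves the condition $\tau_0=0$, that is, $\p_1\p_2\log\tau_1=0$. On the other hand, at the solution $\tau=(1,1)$ one finds $D_{21}\tau_1=\gm^{-1}e^{\xi(\bt_2;\zeta)-\xi(\bt_1;\gm)}$, which violates it.
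\end{rmk}

\section{Classification of regular symmetries}

We use two classical theorems. First, a holomorphic section of a vector bundle on a complex manifold extends across an analytic subset of codimension at least two. Second, the holomorphic vector fields on a flag variety of $SL_d(\C)$ of positive dimension, in particular on a Grassmannian, are exactly those induced by $\fsl_d(\C)$ \cite{Dem}. The passage to infinitely many variables rests on the following lemma.

\begin{lem}\label{thm-fin}
Let $F$ be a function on the set of complex sequences $Z=(Z_0,Z_1,\dots)$ with $Z_0\ne0$. Assume that $F$ is holomorphic along holomorphic families, and that each $F_k=F(Z_0,\dots,Z_k,0,0,\dots)$ is a polynomial. Then $F=F_k$ for some $k$.
\end{lem}
\begin{prf}
Given a sequence $c$ with $c_0\ne0$, consider the family
\[
Z_k(s)=c_k\prod_{j=1}^k(1-js),\qquad k\ge0,
\]
and put $s_k=1/(k+1)$. Then $Z_j(s_k)=0$ for $j>k$, while $Z_j(s_k)$ is $c_j$ times a nonzero rational number for $j\le k$. Since $Z(0)=c$, we have
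\begin{equation}\label{lim}
F(c)=\lim_{k\to\infty}F_k\big(Z_0(s_k),\dots,Z_k(s_k)\big).
\end{equation}

Suppose that $F_k$ depends on $Z_k$ for infinitely many $k$. We choose $c_0,c_1,\dots$ successively, algebraically independent over the countable field generated by the coefficients of all $F_j$. Whenever $F_k$ depends on $Z_k$, the $k$-th term of \eqref{lim} is a nonconstant polynomial in $c_k$. Only countably many values of $c_k$ are excluded, so we can make the modulus of this term exceed $k$. This contradicts \eqref{lim}. Hence the polynomials $F_k$ coincide for large $k$, and \eqref{lim} shows that $F$ equals this polynomial.
\end{prf}

\begin{thm}\label{thm-main}
Every regular symmetry of the KP-mKP hierarchy, on $\cS$ or merely on $\cS'$, equals $D_A$ for some $A\in\fg$. The operator $A$ is unique up to adding a scalar.
\end{thm}
\begin{prf}
Let $D$ be a regular symmetry. By Corollary~\ref{thm-id}(i), we regard $D\om$ as a tangent vector to $\cC$ modulo $\C\om$.

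(i) Let $U_N\subset\Gr_N$ be the projectivization of $\cS'\cap\cF^N$. Up to sign, $\tau_\nu(0)$ and $\p_1\tau_\nu(0)$ are two different Pl\"ucker coordinates, so they vanish on different irreducible divisors. Thus $\Gr_N\setminus U_N$ has codimension two. By (G1), applied over the dual numbers, $\om\mapsto\pi_ND\om$ is a vector field on $U_N$. It is holomorphic because $D$ is regular. Therefore it extends to $\Gr_N$, and it is induced by a matrix $A^N$ indexed by $\bI_N$. We normalize this matrix by $A^N_{o_1o_1}=0$.

(ii) In the chart $\om_{S_1}(Z)$, the set $\cS^0$ is given by $Z_{o_1o_2}\neq0$. There $D$ has components $\dot Z_{ij}$ that are holomorphic along holomorphic families. If $i,j\in\bI_N$ and $Z$ is supported in $\bI_N\times\bI_N$, then $\dot Z_{ij}$ is given by \eqref{ric} with the matrix $A^N$. The coefficients of the polynomials \eqref{ric} determine all off-diagonal entries of a matrix and all differences $A_{ii}-A_{jj}$. Hence the $A^N$ are the truncations of a single infinite matrix $A$, and \eqref{ric} holds for all finitely supported $Z$. The same observation proves the uniqueness of $A$.

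(iii) Apply Lemma~\ref{thm-fin} to each function $\dot Z_{ij}$. It shows that the three sums in \eqref{ric} are finite, and that \eqref{ric} holds on all of $\cS^0$. Finiteness of the sums means the following:
\begin{itemize}
\item each row $i\notin S_1$ of $A$ has finitely many nonzero entries in columns outside $S_1$;
\item each column $j\in S_1$ has finitely many nonzero entries in rows inside $S_1$;
\item finitely many entries with row in $S_1$ and column outside $S_1$ are nonzero.
\end{itemize}
Since any diagram differs from $S_1$ in finitely many elements, we get $A\in\fg$.

(iv) The regular symmetry $D-D_A$ vanishes on $\cS^0$. By continuity along the families of Corollary~\ref{thm-id}(iv), it vanishes everywhere.
\end{prf}

\begin{rmk}
The theorem fails on $\cS^0$. For a non-scalar $A$, the symmetry $\exp\big(\p_1\tau_1(0)/\tau_1(0)\big)D_A$ is regular on $\cS^0$, but it is not polynomial in $Z$. So the $D_A$ are singled out by one requirement: they remain holomorphic when a tau function acquires a simple zero at the origin.
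\end{rmk}

\section{Linear actions on the tau functions}

We now decide how far the linear representation of \cite{FGW} extends. By step (i) of the last proof, holomorphic sections of line bundles extend from the projectivization of $\cS\cap\cF^N$ to $\Gr_N$. The sections of the Pl\"ucker line bundle are the linear forms. Hence a holomorphic function on $\cS\cap\cF^N$ is constant if it is homogeneous of degree $0$, and linear if it is homogeneous of degree $1$. Note also that $\cS\cap\cF^N$ spans $\cF^N$.

\begin{thm}\label{thm-lin}
Let $A\in\fg$. There is a linear operator $L$ on $\cB^2$ with $D_A\tau\equiv L\tau \pmod{\C\tau}$ for all $\tau\in\cS$ if and only if $A$ is block diagonal, that is, $AV_\nu\subset V_\nu$ for $\nu=1,2$.
\end{thm}
\begin{prf}
If $A$ is block diagonal, then $\hat A$ preserves every $\cF_l$, and its restriction to $\cF_1\oplus\cF_2$ serves as $L$.

Conversely, suppose that $L$ exists, and let $P:\cF\to\cF_1\oplus\cF_2$ be the projection. On $\cS\cap\cF^N$ we have
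\[
\pi_N(P\hat A-LP)\om=c(\om)P\om .
\]
The function $c$ is holomorphic and homogeneous of degree $0$, hence constant. The identity is then linear, so it holds on all of $\cF^N$. As $N$ is arbitrary, we get $P\hat Ae_S=0$ for all $e_S$ in $\cF_0$ or $\cF_3$.

Let $i$ have colour $1$ and $j$ have colour $2$. Choose $e_S\in\cF_0$ with $j\in S$ and $i\notin S$. The coefficient of $e_{S+i-j}\in\cF_1$ in $\hat Ae_S$ is $\pm A_{ij}$, so $A_{ij}=0$. The same argument with $e_S\in\cF_3$, $i\in S$ and $j\notin S$ gives $A_{ji}=0$.
\end{prf}

For transformations defined on all solutions, linearity is automatic.

\begin{thm}\label{thm-aut}
Let $T:\cS\to\cS$ be a bijection with $T(c\tau)=cT(\tau)$ for $c\in\C^*$. Assume that $T$ and $T^{-1}$ preserve holomorphic families. Then there are continuous linear automorphisms $T_1,T_2$ of $\cB$ such that $T$ is one of the maps
\[
(\tau_1,\tau_2)\mapsto(T_1\tau_1,T_2\tau_2),\qquad (\tau_1,\tau_2)\mapsto(T_1\tau_2,T_2\tau_1).
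\]
\end{thm}
\begin{prf}
(i) For each diagram $S$, the function $F=p_S\circ T$ is linear on every $\cS\cap\cF^N$. Lemma~\ref{thm-fin}, applied to $F(\om_{S_1}(Z))$, gives $F=F\circ\pi_N$ on $\cS^0$ for some $N$. So $F$ is a finite linear combination of Pl\"ucker coordinates on $\cS^0$, and on $\cS$ by Corollary~\ref{thm-id}(iv). Thus $T$ extends to a continuous linear operator on $\cF$, still denoted by $T$, and so does $T^{-1}$. The two extensions are mutually inverse, since $\cS$ spans a dense subspace. They preserve the closure $\cC$ of $\cS$, and hence also $\cC\setminus\cS$.

(ii) If $S'=S+i-j$, then the plane spanned by $e_S$ and $e_{S'}$ lies in $\cC$. Suppose that both vectors lie in $\cF_{\le1}$. By Corollary~\ref{thm-id}(iii), the image of the plane lies in $\cF_{\le1}\cup\cF_{\ge2}$, and therefore in one of these two subspaces. Any two basis vectors of $\cF_{\le1}$ are joined by a chain of such planes. So $T$ maps $\cF_{\le1}$ into one of the two subspaces, and the same holds for $\cF_{\ge2}$. Being bijective, $T$ either preserves or interchanges them.

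(iii) Let $\hat\fg$ be the Lie algebra of operators $\hat A+c$ with $A\in\fg$, $c\in\C$. Since $T$ preserves $\cC$, the operator $L=T\hat AT^{-1}$ is tangent to $\cC$ and defines a regular symmetry. By Theorem~\ref{thm-main}, $L\om=\hat B\om+c(\om)\om$ on $\cS$ for some $B\in\fg$. As before, $c$ is constant on each $\cS\cap\cF^N$, so $L\in\hat\fg$. Thus $T$ normalizes $\hat\fg$.

By (ii), $T$ also normalizes the subalgebra that preserves both $\cF_{\le1}$ and $\cF_{\ge2}$, which consists of the $\hat A+c$ with block diagonal $A$. Suppose that $\hat A+c$ is central in this subalgebra, and let $E_{ij}$ be a matrix unit with $i,j$ of the same colour. Then $[A,E_{ij}]$ is a scalar of finite rank, hence zero. So $A$ is scalar on $V_1$ and on $V_2$. The centre is therefore spanned by $1$ and the operator $H$ that acts on $\cF_l$ as multiplication by $l$.

It follows that $THT^{-1}=aH+b$ with constants $a,b$. Hence $T$ permutes the spaces $\cF_l$ by an affine bijection of $\Z$. By (ii), this bijection is $l\mapsto l$ or $l\mapsto3-l$, which gives the two cases.
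\end{prf}

\begin{rmk}
The second case occurs for the B\"acklund transformation of \cite{GHW1}, which exchanges $\tau_1$ with $\tau_2$ and $\bt_1$ with $\bt_2$. The two theorems together show that, if $A$ is not block diagonal, then $D_A$ does not generate a one-parameter group of transformations as in Theorem~\ref{thm-aut}. Indeed, the generator of such a group is linear on the span of $\cS$ in $\cB^2$.
\end{rmk}

\section{Loop algebra and Virasoro symmetries of the $(n,m)$-reductions}

Fix $n,m\ge1$ and put $r=n+m$. Reductions of type $(n,m)$ of the KP-mKP hierarchy were considered in \cite{GHW2}. We use the tau function form familiar from \cite{KvdL}: let $\cS_{n,m}$ be the set of $\tau\in\cS$ such that
\begin{equation}\label{red}
J_k\tau_1=J_k\tau_2=0\quad(k\ge1),\qquad J_k=\frac{\p}{\p t_{1,nk}}+\frac{\p}{\p t_{2,mk}} .
\end{equation}
Regular symmetries of the reduced hierarchy are defined as in Definition~\ref{def-sym}, with $\cS_{n,m}$ in place of $\cS$ and with $D\tau$ subject to \eqref{red} as well.

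Let $\ld$ act on $V_1$ as $z^n$ and on $V_2$ as $z^m$, so that $J_k=\widehat{\ld^k}$. Put $R=\C[\ld]$ and $\bK=\C((\ld^{-1}))$. The basis
\[
1,z,\dots,z^{n-1}\in V_1,\qquad z^{-1},1,\dots,z^{m-2}\in V_2
\]
identifies $V$ with $\bK^r$, and the subspace corresponding to $e_{S_1}$ with $R^r$. Let $\p_\ld$ act on the coordinates. We consider the Lie algebra $\fa=\fsl_r(\bK)\rtimes R\,\p_\ld\subset\fg$ and its decomposition
\[
\fa=\fn\oplus\fa_+,\qquad \fn=\ld^{-1}\fsl_r(\C[[\ld^{-1}]]),\qquad \fa_+=\fsl_r(R)\rtimes R\,\p_\ld .
\]
The projection onto $\fn$ is denoted by $A\mapsto A_-$.

\begin{thm}\label{thm-red}
The map $A\mapsto D_A$ is a bijection from $\fa$ onto the space of regular symmetries of the $(n,m)$-reduced KP-mKP hierarchy.
\end{thm}

The proof has two parts. We first show that, at each solution, the value and the first derivative of a symmetry single out an element of $\fa$. We then use Liouville's theorem to show that this element does not depend on the solution.

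\subsection{The reduced solutions}
Let $G=SL_r(\bK)$, and let $\tilde G$ be the group of matrices over $\bK$ with determinant in $1+\ld^{-1}\C[[\ld^{-1}]]$. A family in $\tilde G$ is called holomorphic if its coefficients are holomorphic and its degree in $\ld$ is bounded. We recall three standard facts (cf.\ \cite{SW,KvdL,AMP}).
\begin{itemize}
\item The $\ld$-invariant subspaces $W$ coming from $\cC$ are the $gR^r$ with $g\in\tilde G$.
\item For a holomorphic family $g(s)$, the subspaces $g(s)R^r$ are represented locally by a holomorphic family $\om(s)$, and $\dot\om\equiv\widehat{\dot gg^{-1}}\,\om$ modulo $\C\om$.
\item For $A\in\mathfrak{gl}_r(\bK)$ one has
\begin{equation}\label{coc}
[J_k,\hat A]=\res_\ld\,k\ld^{k-1}\,\tr A .
\end{equation}
\end{itemize}
Since $\bK$ is a field, $G$ is generated by elementary matrices. So any two elements of $G$ are joined by a family in $G$ that is polynomial in $s$. Let $G'$ be the set of $g\in G$ for which $gR^r$ corresponds to a point of $\cS$.

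\begin{lem}\label{thm-orb}
The subspaces corresponding to $\cS_{n,m}$ are the $gR^r$ with $g\in G'$. At such a point, the tangent vectors that satisfy \eqref{red} are the $\hat A\om+c\,\om$ with $A\in\fsl_r(\bK)$ and $c\in\C$.
\end{lem}
\begin{prf}
Apply the uniqueness in Proposition~\ref{thm-pro} to $(1+\epsilon J_k)\om$, where $\epsilon^2=0$. It shows that \eqref{red} is equivalent to $J_k\om=0$ for all $k$. With a second dual number one gets the same statement for tangent vectors.

By (G3), $\om$ is an eigenvector of all $J_k$ exactly when $W=gR^r$ with $g\in\tilde G$. Write $g$ as an element of $G$ times a scalar $e^y$ with $y\in\ld^{-1}\C[[\ld^{-1}]]$. This joins $g$ to $1$ by a holomorphic family. By \eqref{coc}, along this family the eigenvalue of $J_k$ has derivative $\res_\ld\,k\ld^{k-1}\tr(\dot gg^{-1})$. So the eigenvalue is $\res_\ld\,k\ld^{k-1}\log\det g$, and it vanishes for all $k$ if and only if $\det g=1$.

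Write a tangent vector as $\hat A\om+c\,\om$ with $A\in\fg$. If $J_1$ annihilates it, then $[\ld,A]W\subset W$, so the induced map $W\to V/W$ is $R$-linear. Since the columns of $g$ form an $R$-basis of $W$ and a $\bK$-basis of $V$, we may take $A\in\mathfrak{gl}_r(\bK)$. By \eqref{coc}, all $J_k$ annihilate the vector exactly when $\tr A\in R$. In that case we may subtract $\frac1r\tr A$ from $A$, as it preserves $W$.
\end{prf}

Thus a symmetry $D$ of the reduced hierarchy is described by a map $\eta:G'\to\fn$, defined by $D=D_{g\eta(g)g^{-1}}$ at the point $gR^r$. It satisfies
\begin{equation}\label{eqv}
\eta(g\sigma)=\big(\sigma^{-1}\eta(g)\sigma\big)_-,\qquad \sigma\in SL_r(R).
\end{equation}
If $D$ is represented in a chart by the operator $\dot Z\in\fg$, then the columns of $\eta(g)$ are obtained by applying $g^{-1}\dot Zg$ to the standard basis and reducing modulo $R^r$. So, for regular $D$, the coefficients of $\eta$ are holomorphic along holomorphic families.

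The algebra $\fa$ is stable under conjugation by $G$, because $\tr(g^{-1}\p_\ld(g))=0$, and $\fa_+$ preserves $R^r$. Hence every $A\in\fa$ defines a regular symmetry of the reduced hierarchy, with $\eta(g)=(g^{-1}Ag)_-$.

\begin{lem}\label{thm-dif}
Let $F$ be a function on $G'$ that is holomorphic along holomorphic families. Then
\[
d_gF(u)=\frac{d}{ds}F(ge^{su})\Big|_{s=0}
\]
is a linear form in finitely many coefficients of $u\in\fn$. If $F$ depends only on $gR^r$ and $d_gF=0$ for all $g$, then $F$ is constant.
\end{lem}
\begin{prf}
The function $F(ge^{s_1u_1+s_2u_2})$ is holomorphic near the origin, so $d_gF$ is linear. For a holomorphic family $u(s')$, the function $F(ge^{su(s')})$ is holomorphic in $(s,s')$ near $s=0$. Hence $d_gF$ is holomorphic along families, and Lemma~\ref{thm-fin} gives the first claim. The same function of $(s,s')$ is constant for $s=0$, so
\begin{equation}\label{chain}
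\frac{d}{ds}F\big(ge^{su(s)}\big)\Big|_{s=0}=d_gF(u(0)).
\end{equation}

Let $g(s)$ be a holomorphic family in $G$ with $g(0)=g\in G'$. For small $s$, the subspace $g^{-1}g(s)R^r$ lies in the chart of $S_1$. Its elements that project to the standard basis of $R^r$ form an $R$-basis of it. They are the columns of a matrix $1+O(\ld^{-1})$, whose determinant is a constant and hence equals $1$. Therefore
\begin{equation}\label{bir}
g(s)=g\,e^{su(s)}\sigma(s),\qquad u(s)\in\fn,\quad\sigma(s)\in SL_r(R),
\end{equation}
with holomorphic factors. Under the hypotheses of the second claim, \eqref{chain} and \eqref{bir} show that $F$ has zero derivative along every family in $G'$. A polynomial family that joins two points of $G'$ leaves $G'$ only for a discrete set of $s\in\C$. So $F$ is constant.
\end{prf}

\subsection{Lines of solutions}
Let $\cM$ be the variety of constant nilpotent $r\times r$ matrices of rank one. It is irreducible and spans $\fsl_r(\C)$. Write $Q\in\cM$ as $Q=v\phi$, with a column $v$ and a row $\phi$ such that $\phi v=0$. For $x\in\C$ put
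\[
u_{x,Q}=\frac{Q}{\ld-x}=\sum_{k\ge0}x^kQ\ld^{-k-1}\in\fn .
\]
A nonzero continuous linear form on $\fn$, evaluated at $u_{x,Q}$, gives a nonzero polynomial on $\C\times\cM$. Let
\[
W_-=\{p\in R^r\mid \phi\, p(x)=0\},\qquad W_+=R^r\oplus\C\frac{v}{\ld-x}.
\]
The subspaces $e^{su_{x,Q}}R^r=(1+su_{x,Q})R^r$, together with their limit at $s=\infty$, form the projective line of subspaces strictly between $W_-$ and $W_+$. Near $s=\infty$ this line also comes from a holomorphic family in $G$. Indeed, in a constant basis $b_1,\dots,b_r$ in which $Q=E_{12}$, one takes the matrix with columns
\[
\frac{b_1}{\ld-x}+\frac{b_2}{s},\quad(\ld-x)b_2,\quad b_3,\ \dots,\ b_r .
\]
We denote the image of this line under $g$ by $\ell(g,x,Q)$.

\begin{lem}\label{thm-line}
Let $g\in G'$. For $(x,Q)$ in a dense subset of $\C\times\cM$, the whole line $\ell(g,x,Q)$ lies in the projectivization of $\cS_{n,m}$.
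\end{lem}
\begin{prf}
Let $\om$ correspond to $gR^r$, and put $\om_u=\widehat{gug^{-1}}\om$ for $u\in\fn$. Our line is a straight line in the Pl\"ucker embedding, so it is spanned by $\om$ and the tangent vector $\om_u$ with $u=u_{x,Q}$. It leaves $\cS$ only if, for some $\nu\in\{1,2\}$, the $\cF_\nu$-component of $\om_u$ is a multiple of $\tau_\nu$. For each $\nu$, this condition defines a closed linear subspace of $\fn$. The subspace is proper by Lemma~\ref{thm-orb}, because $(t_{1,n}-t_{2,m})\,\om$ is a tangent vector that satisfies \eqref{red}. Hence the bad pairs $(x,Q)$ lie in a proper algebraic subset.
\end{prf}

\begin{lem}\label{thm-jet}
Let $D$ be a regular symmetry of the reduced hierarchy, and suppose that $\eta(g)=0$ for some $g\in G'$. Then there are unique $B\in\fa_+$ and $h\in R$ such that
\begin{equation}\label{jet}
d_g\eta(u)=\big([B,u]+hu\big)_-\qquad\text{for all }u\in\fn .
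\end{equation}
Each coefficient of $B$ is a fixed finite linear combination of coefficients of the matrices $d_g\eta(Q\ld^{-k})$, where $Q\in\fsl_r(\C)$ and $k\ge1$.
\end{lem}
\begin{prf}
Take $(x,Q)$ as in Lemma~\ref{thm-line}. At each point $W$ of $\ell(g,x,Q)$, the symmetry gives a map $W\to V/W$, and hence a map $gW_-\to V/gW_+$ between two fixed spaces. The matrix entries of the latter are holomorphic on the projective line, so they are constant. They vanish at $s=0$, and therefore everywhere. Differentiating at $s=0$, we find that $\Delta=d_g\eta(u_{x,Q})$ maps $W_-$ into $W_+$.

Since $(\ld-x)R^r\subset W_-$ and $W_+\subset(\ld-x)^{-1}R^r$, the matrix $\Delta\in\fn$ has the form
\[
\Delta=\frac{B_1}{\ld-x}+\frac{B_2}{(\ld-x)^2},\qquad B_1,B_2\in\fsl_r(\C).
\]
Applying $\Delta$ to $(\ld-x)p$ with $p\in\C^r$ gives $B_2p\in\C v$. Applying it to $p\in\ker\phi$ gives $B_2p=0$ and $B_1p\in\C v$. In other words,
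\begin{equation}\label{tan}
B_2\in\C Q,\qquad B_1\in T_Q\cM .
\end{equation}
By Lemma~\ref{thm-dif}, each coefficient of $\Delta$ is polynomial in $x$ and linear in $Q$. The same is then true of $B_1$ and of $B_2+xB_1$, which are the coefficients of $\ld^{-1}$ and $\ld^{-2}$. By continuity, the form of $\Delta$ and the conditions \eqref{tan} hold for all $(x,Q)$.

A linear operator on $\fsl_r(\C)$ that has all elements of $\cM$ as eigenvectors is a scalar, since $\cM$ is irreducible and spans $\fsl_r(\C)$. Hence $B_2=-f(x)Q$ for some function $f$. For fixed $x$, the linear map $Q\mapsto B_1$ induces a vector field on the projectivization of $\cM$. This is the flag variety of lines contained in hyperplanes of $\C^r$, so the vector field comes from an element $b(x)\in\fsl_r(\C)$. By the remark on eigenvectors,
\[
B_1=[b(x),Q]+h_0(x)Q .
\]
The quantities $b(x)$, $h_0(x)$ and $f(x)$ are uniquely and linearly determined by the maps $Q\mapsto B_1$ and $Q\mapsto B_2$. Thus they are polynomials in $x$, with coefficients of the kind described in the lemma.

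On the other hand, for $B=b(\ld)+f(\ld)\p_\ld$ one computes
\[
\big([B,u_{x,Q}]+hu_{x,Q}\big)_-=\frac{[b(x),Q]+(h(x)-f'(x))Q}{\ld-x}-\frac{f(x)Q}{(\ld-x)^2}.
\]
So \eqref{jet} holds for all $u_{x,Q}$ exactly for this $B$ and for $h=h_0+f'$. Both sides of \eqref{jet} are continuous and linear in $u$, and hence they agree on $\fn$.
\end{prf}

\noindent{\it Proof of Theorem~\ref{thm-red}:} \
Let $D$ be a regular symmetry and $g\in G'$. Apply Lemma~\ref{thm-jet} to $D-D_{g\eta(g)g^{-1}}$, whose differential at $g$ is $u\mapsto d_g\eta(u)-[\eta(g),u]$. Let $B(g)\in\fa_+$ be the resulting element, and put
\[
A(g)=g\big(\eta(g)+B(g)\big)g^{-1}\in\fa .
\]
For $B\in\fa_+$, the symmetry $D_{gBg^{-1}}$ vanishes at $g$ and has differential $u\mapsto[B,u]_-$. Therefore $A(g)$ is the only $A\in\fa$ with the following property:
\begin{itemize}
\item[($*$)] $D-D_A$ vanishes at $g$, and its differential there is $u\mapsto(hu)_-$ for some $h\in R$.
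\end{itemize}
Let $\sigma\in SL_r(R)$. By \eqref{eqv}, \eqref{chain} and \eqref{bir}, replacing $g$ by $g\sigma$ conjugates the differential at a zero by the map $u\mapsto(\sigma u\sigma^{-1})_-$. This map commutes with $u\mapsto(hu)_-$. So property ($*$), and with it $A(g)$, depends only on $gR^r$.

Let $g(s)$ be a holomorphic family in $G'$ over a disc. By the last assertion of Lemma~\ref{thm-jet}, the coefficients of $B(g(s))$ are holomorphic. For each $s$, only finitely many of them are nonzero. A nonzero holomorphic function has at most countably many zeros, so all but finitely many coefficients vanish identically. Thus the degree of $B(g(s))$ is bounded, and the coefficients of $A(g(s))$ are holomorphic.

Now let $F$ be any coefficient of $A(g)$. By Liouville's theorem, $F$ is constant on each line provided by Lemma~\ref{thm-line}. Hence the continuous linear form $d_gF$ vanishes at $u_{x,Q}$ for a dense set of $(x,Q)$, and so $d_gF=0$. By Lemma~\ref{thm-dif}, $F$ is constant. Therefore $A(g)=A$ does not depend on $g$, and ($*$) gives $D=D_A$ at every solution.

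Finally, any $A'\in\fa$ with $D=D_{A'}$ satisfies ($*$), so $A'=A$.
\hfill $\Box$ \medskip

\subsection{Virasoro symmetries}
The Virasoro part of $\fa$ can be chosen so that it acts linearly on the two tau functions. Put $r_1=n$ and $r_2=m$. For $a>0$, let $\alpha_{\nu,a}=\p/\p t_{\nu,a}$ and $\alpha_{\nu,-a}=a\,t_{\nu,a}$. Let $\alpha_{\nu,0}$ act on $\tau_\ka$ as the constant $\frac32-\delta_{\nu\ka}-\frac{2r_\nu}{r}$.

\begin{cor}\label{thm-vir}
For $j\ge-1$, the flows
\begin{equation}\label{vir}
\frac{\p\tau_\ka}{\p\sigma_j}=\sum_{\nu=1}^2\frac1{2r_\nu}\sum_{a\in\Z}:\!\alpha_{\nu,a}\,\alpha_{\nu,r_\nu j-a}\!:\tau_\ka,\qquad \ka\in\{1,2\},
\end{equation}
are regular symmetries of the $(n,m)$-reduced hierarchy. Every regular symmetry of this hierarchy is, in a unique way, the sum of a finite linear combination of them and of a symmetry $D_A$ with $A\in\fsl_r(\bK)$.
\end{cor}
\begin{prf}
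Consider the operator that acts on $V_\nu$ as $r_\nu^{-1}z\p_z$. In our basis it equals $\ld\p_\ld+\Theta$, where
\[
\Theta=\mathrm{diag}\Big(0,\frac1n,\dots,\frac{n-1}n,\ -\frac1m,0,\dots,\frac{m-2}m\Big),\qquad \tr\,\Theta=\frac r2-2 .
\]
Hence the block diagonal operators
\[
L_j=-\ld^j\Big(\ld\p_\ld+\Theta-\frac12+\frac2r\Big),\qquad j\ge-1,
\]
lie in $\fa$ and form a basis of $\fa/\fsl_r(\bK)$. They satisfy $[L_j,L_k]=(j-k)L_{j+k}$.

Let $I_{\nu,k}=\sum_l:\!\psi_{(\nu,l-k)}\psi^*_{(\nu,l)}\!:$. This operator equals $\alpha_{\nu,k}$ for $k\ne0$, while $I_{\nu,0}$ acts on $\tau_\ka$ as $1-\delta_{\nu\ka}$. The standard identity
\[
\sum_l\Big(l+\frac{1-k}2\Big):\!\psi_{(\nu,l-k)}\psi^*_{(\nu,l)}\!:\ =\frac12\sum_a:\!I_{\nu,a}I_{\nu,k-a}\!:
\]
gives
\[
\hat L_j=\sum_{\nu=1}^2\Big(\frac1{2r_\nu}\sum_a:\!I_{\nu,a}I_{\nu,r_\nu j-a}\!:+\Big(\frac{j+1}2+\frac1{2r_\nu}-\frac2r\Big)I_{\nu,r_\nu j}\Big).
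\]
On $\cS_{n,m}$, the term $\frac{j+1}2\sum_\nu I_{\nu,r_\nu j}$ vanishes for $j\ne0$ and is a constant for $j=0$. The other linear terms are absorbed by replacing $I_{\nu,0}$ with $\alpha_{\nu,0}$, up to a constant for $j=0$ that does not depend on $\ka$. So \eqref{vir} is $D_{L_j}$, and the claim follows from Theorem~\ref{thm-red}.
\end{prf}

\section{Concluding remarks}

The regular symmetries of the KP-mKP hierarchy form a completion of the algebra of $2\times2$ matrix differential operators, taken modulo scalars. All four blocks obey one ASvM formula, and the two diagonal blocks, which complete the algebra of \cite{FGW}, are exactly the part that acts linearly on the two tau functions. After the $(n,m)$-reduction, the regular symmetries are the loop algebra flows and the Virasoro flows \eqref{vir}.

Both classifications concern formal power series solutions and rely on solutions whose tau functions vanish at the origin. They say nothing about symmetries that are defined only on a smaller class, such as rapidly decreasing solutions. We have not treated the case $m=0$, which contains the Burgers-KdV hierarchy, because there $V$ is no longer a finite-dimensional space over $\bK$. Nor have we studied the solutions of the string equations attached to \eqref{vir}; for reduced multi-component KP hierarchies such equations are discussed in \cite{vdL2}.

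\end{document}
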